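# GrD-EF: Dimension-Free Top-k Compression for Multi-Agent Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ agents that minimize an average of smooth losses on $\mathbb R^d$ while each broadcasts $k$ coordinates per iteration. Contraction-based guarantees for Top-$k$ with error feedback degrade with $d/k$. We show that this factor can be replaced by $1+s/k$. Here $s\in[1,d]$ is an effective dimension, equal for convex losses to the ratio of the $\ell_\infty$ and Euclidean smoothness constants. The result holds for classical error feedback with a server, and on every connected network for a new single-loop method, GrD-EF, that does not need to know which coordinates matter. With spectral gap $\Delta$, linear speedup begins after $\widetilde O(N^3(1+s/k)^4/\Delta^4)$ iterations for nonconvex losses and after $\widetilde O(N(1+s/k)^2/\Delta^2)$ iterations under the Polyak–Łojasiewicz (PŁ) condition. Neither bound contains $d$. For noiseless convex problems with a common minimizer, we prove that the resulting number of bits is optimal among all protocols on bounded-degree expanders, up to logarithmic factors.

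## 1 Introduction

### 1.1 Problem setup

The agents of a connected undirected graph cooperate to solve

$$
\min_{x\in\mathbb R^d} f(x)=\frac1N\sum_{i=1}^N f_i(x).
$$

Agent $i$ can sample gradients of $f_i$ and can talk only to its neighbors. A popular way to shorten the messages is to send the $k$ largest entries of each update and carry the remainder into the next one. This is Top-$k$ with error feedback [2, 3].

The standard analysis uses one property of Top-$k$, namely $\|p-\mathrm{Top}_k(p)\|^2\le(1-\delta)\|p\|^2$ with $\delta=k/d$. Its admissible stepsize is proportional to $\delta$, so the savings per message are paid back in iterations. It also cannot distinguish Top-$k$ from keeping $k$ random entries. In experiments, Top-$k$ does much better than this predicts [9, 10].

We give an explanation and an optimality theorem. The residual left by Top-$k$ may be long, but all its entries are small. What matters is therefore how the loss reacts to small entrywise perturbations, and this need not depend on $d$.

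### 1.2 Related work

Decentralized methods for contractive compressors include Choco-SGD [5], MoTEF [6] and CED-EF of Alghunaim and Yuan [1], which is our starting point. CED-EF has transient time $N^3/(\delta^4\Delta^4)$ for nonconvex losses and $N/(\delta^2\Delta^2)$ under the PŁ condition. Lower bounds [7] and tight analyses [8] over the whole contractive class show that a dependence on $\delta$ cannot be avoided in that model.

The closest earlier result is due to Richtárik, Gasanov and Burlachenko [9]. They prove that Top-$k$ with error feedback can communicate less than gradient descent when each feature occurs at few clients. Their bound still scales with the number of features held by a client. We allow every agent to hold all features. Other studies of sparsifiers assume a distribution for the compressed vector [10] or use a fixed threshold [11]. Moayedikia [12] bounds a leaky error buffer independently of $d$ under bounded gradients, at the price of an error floor.

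Randomized compressors can exploit structure in the server model, through magnitude-proportional sampling [13], random sketches [14] or known smoothness matrices [15]. In particular, [14] obtains costs governed by the Hessian trace. These results do not cover Top-$k$ or compressed gossip.

We borrow several tools:

- virtual iterates from [3, 4] and replicated neighbor models from [5];
- compression of differences between neighbors, used with linear projections in PowerGossip [16];
- a dual correction in the style of exact diffusion [17];
- the top-$k$ norm, whose dual is the $k$-support norm [18];
- Poincaré inequalities obtained from metric embeddings [19, 20];
- $\ell_\infty$ smoothness, used in [21, 22] to study sign descent and Adam;
- the heterogeneity measure $\zeta$ below, from [23].

### 1.3 Contributions

1. **Algorithm.** GrD-EF applies Top-$k$ both to the message and to the differences between neighbors. It sends one $k$-sparse vector per iteration, and its consensus stepsize is an absolute constant.

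2. **Dimension-free linear speedup.** We obtain the nonconvex and PŁ transient times of [1] with $d/k$ replaced by $1+s/k$, up to logarithms. To our knowledge, these are the first such guarantees for Top-$k$ that allow dense gradients, dense noise and heterogeneous data. They also hold for unmodified error-feedback SGD.

3. **Savings at every accuracy.** With the dual correction, the factor $d$ in the number of coordinates sent by gradient descent becomes $\sqrt{sd}$ for nonconvex losses and $s$ for strongly convex ones, apart from a network factor.

4. **Optimality.** A lower bound for arbitrary protocols shows that the dependence on $s/k$ in our convex rate is necessary.

## 2 Proposed algorithm

### 2.1 Network combination matrix

Let $W=[w_{ij}]$ be symmetric, nonnegative and doubly stochastic. For $i\ne j$, the weight $w_{ij}$ is zero unless $i$ and $j$ are neighbors. We assume $N\ge2$ and $\Delta=1-\lambda_2(W)>0$.

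### 2.2 GrD-EF

We describe a compressor $\mathcal C$ by a norm $\|\cdot\|_\circ$ in which it leaves a small residual (Assumption 1). Let $\|\cdot\|_*$ be the dual norm. Fix an odd map $J$ with

$$
\langle J(v),v\rangle=\|v\|_\circ^2,\qquad \|J(v)\|_*=\|v\|_\circ .
$$

For Top-$k$, with ties broken by index, take $\|v\|_\circ=\|\mathrm{Top}_k(v)\|$ and $J=\mathcal C=\mathrm{Top}_k$. The identities hold because the dual norm of a $k$-sparse vector is its Euclidean norm.

**Algorithm 1 (Greedy diffusion with error feedback, agent $i$).** Choose $\alpha>0$ and $\theta\ge0$, and set $\rho=1/32$. Start from $x_i^0=x^0$ and $e_i^0=y_i^0=0$. For $t=0,1,\dots$:

1. Sample a gradient $g_i^t$ at $x_i^t$ and compute $r_i^t=\sum_j w_{ij}J(x_i^t-x_j^t)$.
2. Form $p_i^t=e_i^t-\alpha g_i^t-\rho r_i^t-y_i^t$ and broadcast $q_i^t=\mathcal C(p_i^t)$.
3. Update
$$
x_i^{t+1}=x_i^t+q_i^t,\qquad e_i^{t+1}=p_i^t-q_i^t,\qquad y_i^{t+1}=y_i^t+\theta\rho r_i^t .
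$$

Each agent stores copies of its neighbors' models and keeps them exact by adding the received $q_j^t$. The nonlinear consensus term is what removes $d$ from our analysis. A linear term would feed a dense disagreement vector back into the compressor.

By **EF-SGD** we mean the classical server method [2, 4]. All agents share $x^t$, they compress $p_i^t=e_i^t-\alpha g_i^t$, and $x^{t+1}=x^t+\frac1N\sum_i q_i^t$.

## 3 Convergence result

### 3.1 Main assumptions

Unmarked norms are Euclidean. The symbols $\lesssim$, $c$ and $C$ refer to absolute constants.

**Assumption 1 (Compression operator).** We have $\|\cdot\|_\circ\le\|\cdot\|$. For every $p$, the residual $e=p-\mathcal C(p)$ satisfies

$$
\mathbb E\big[\|e\|^2+\|e\|_\circ^2\big]\le\|p\|^2. \tag{1}
$$

Any randomness in $\mathcal C$ is drawn afresh at each call.

Let $\delta$ be the largest number with $\delta\|v\|^2\le\|v\|_\circ^2$ for all $v$. Then $\|v\|\le\|v\|_*\le\|v\|/\sqrt\delta$.

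Top-$k$ satisfies (1) with $\delta=k/d$, since $\|p\|^2-\|e\|^2=\|p\|_\circ^2\ge\|e\|_\circ^2$. Every $\delta$-contractive compressor satisfies it with $\|\cdot\|_\circ=\sqrt\delta\|\cdot\|$ and $J(v)=\delta v$.

**Assumption 2 (Smoothness and lower boundedness).** Each $f_i$ is differentiable and bounded below. There are $L>0$ and $\kappa\in[1,1/\delta]$ such that, with $\nu(v)=\min\{\|v\|,\sqrt\kappa\|v\|_\circ\}$,

$$
\|\nabla f_i(x+v)-\nabla f_i(x)\|\le L\nu(v),\qquad
\|\nabla f_i(x+v)-\nabla f_i(x)\|_*\le\sqrt\kappa L\,\nu(v). \tag{2}
$$

Every $L$-smooth function satisfies (2) with $\kappa=1/\delta$, so (2) does not restrict the class of smooth problems. The point is that $\kappa$ can be far smaller.

**Assumption 3 (Stochastic gradient oracle).** Given the past, the $g_i^t$ are independent across agents, have means $\nabla f_i(x_i^t)$, and have variances at most $\sigma^2$.

We say that $C^2$ losses have **effective dimension at most $s\ge1$** if, for every $i$ and $x$, there is a matrix $A\succeq0$ with

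$$
-A\preceq\nabla^2f_i(x)\preceq A,\qquad v^\top Av\le L\min\{\|v\|^2,\ s\|v\|_\infty^2\}\quad\text{for all }v.
$$

For $L$-smooth losses, $s=d$ always works. For convex losses one can take $A=\nabla^2 f_i(x)$, and then $sL$ is the usual $\ell_\infty$ smoothness constant.

The network enters through any $\Gamma\ge1$ such that, for all $v_1,\dots,v_N$ with mean $\bar v$,

$$
\frac1N\sum_i\|v_i-\bar v\|_\circ^2\le\frac{\Gamma}{2N}\sum_{i,j}w_{ij}\|v_i-v_j\|_\circ^2. \tag{3}
$$

**Proposition 1 (No dependence on $d$).**

(a) For Top-$k$ and effective dimension at most $s$, Assumption 2 holds with $\kappa=\min\{d/k,\ 2+2s/k\}$.

(b) For every norm, (3) holds with $\Gamma=O(\log^2N/\Delta)$. For a multiple of the Euclidean norm, it holds with $\Gamma=\max\{1,1/\Delta\}$.

Write $f^\star=\inf f$ and

$$
\zeta=f^\star-\frac1N\sum_i\inf f_i,\qquad F=f(x^0)-f^\star+\zeta .
$$

For nonnegative losses, $F\le f(x^0)$, however heterogeneous the data are. We assume $F>0$. We measure errors at the agents' actual iterates:

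$$
\mathcal G_T=\frac1{NT}\sum_{t<T}\sum_i\mathbb E\|\nabla f(x_i^t)\|^2,\qquad
\mathcal R_t=\frac1N\sum_i\mathbb E f(x_i^t)-f^\star .
$$

Assumptions 1–3 are in force in Theorems 1–3. We use either $\theta=0$ or $\theta=\theta_0:=10^{-4}\delta/\Gamma$. **Every statement in these theorems with $\theta=0$ also holds for EF-SGD, with $\Gamma=1$.**

### 3.2 General nonconvex results

**Theorem 1 (Nonconvex setting).** Let $T\ge1$.

(a) For $\theta=0$, there is a constant stepsize for which

$$
\mathcal G_T\lesssim\sqrt{\frac{LF\sigma^2}{NT}}
+\left(\frac{\Gamma\kappa L^2F^2(\sigma^2+\Gamma\kappa LF)}{T^2}\right)^{1/3}
+\frac{\Gamma\kappa LF}{T}.
$$

(b) For $\theta=\theta_0$ and $\chi=\Gamma\sqrt{\kappa/\delta}$, there is a constant stepsize for which

$$
\mathcal G_T\lesssim\sqrt{\frac{LF\sigma^2}{NT}}
+\left(\frac{\Gamma\kappa L^2F^2\sigma^2}{T^2}\right)^{1/3}
+\left(\frac{\sigma^2}{N}\right)^{1/5}\left(\frac{\chi LF}{T}\right)^{4/5}
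+\frac{\chi LF}{T}.
$$

**Remark 1 (Transient time).** Fix $L$, $F$ and $\sigma>0$. The first term dominates after $O(N^3\Gamma^4\kappa^4)$ iterations in (a), and after $O(N^3\Gamma^2\kappa^2+N\chi^{8/3})$ iterations in (b). By Proposition 1, once $k\ge s$, the bound in (a) is unchanged up to constants however large $d$ becomes.

**Remark 2 (Total communication).** Let $\sigma=0$, $k\le s$ and $\varepsilon\le LF$. Using the better of the two choices of $\theta$, each agent reaches $\mathcal G_T\le\varepsilon$ after broadcasting

$$
O\Big(\Gamma\min\big\{s(LF/\varepsilon)^{3/2},\ \sqrt{sd}\,LF/\varepsilon\big\}\Big)
$$

coordinates. The corresponding bound for gradient descent is $O(dLF/\varepsilon)$.

### 3.3 PŁ condition result

**Theorem 2 (PŁ setting).** Suppose $\|\nabla f(x)\|^2\ge2\mu(f(x)-f^\star)$ for all $x$, where $0<\mu\le L$. Let $T\ge4$ be even with $T\ge C\Gamma\kappa(L\ln T/\mu)^{3/2}$. For $\theta=0$ and $\alpha=4\ln T/(\mu T)$,

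$$
\frac2T\sum_{t=T/2}^{T-1}\mathcal R_t\lesssim
\frac{L\sigma^2\ln T}{\mu^2NT}
+\frac{\Gamma\kappa L^2(\sigma^2+\Gamma\kappa LF)\ln^3T}{\mu^3T^2}.
$$

The transient time is therefore $\widetilde O(N\Gamma^2\kappa^2)$.

### 3.4 Convex results

**Theorem 3 (Convex setting).** Suppose that each $f_i$ is convex and that $f$ has a minimizer $x^\star$ with $\|x^0-x^\star\|\le R$, where $R>0$.

(a) For $\theta=0$, there is a constant stepsize for which

$$
\frac1T\sum_{t<T}\mathcal R_t\lesssim\frac{\sigma R}{\sqrt{NT}}
+\left(\frac{\Gamma\kappa L(\sigma^2+\Gamma\kappa L\zeta)R^4}{T^2}\right)^{1/3}
+\frac{\Gamma\kappa LR^2}{T}.
$$

(b) Suppose also that $f$ is $\mu$-strongly convex. Let $\theta=\theta_0$ and $\alpha\le c/(\Gamma\kappa L)$. With weights $\omega_t\propto(1-\alpha\mu/4)^{-t}$ summing to one,

$$
\sum_{t<T}\omega_t\mathcal R_t\lesssim\frac{R^2+\zeta/\mu}{\alpha}\,e^{-\alpha\mu T/4}
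+\frac{\alpha\sigma^2}{N}+\alpha^2\Gamma\kappa L\sigma^2 .
$$

In (b), choose $\alpha$ so that the last two terms are at most a small multiple of $\varepsilon$. Accuracy $\varepsilon$ then takes

$$
\widetilde O\left(\frac{\Gamma\kappa L}{\mu}+\frac{\sigma^2}{N\mu\varepsilon}+\frac{\sigma\sqrt{\Gamma\kappa L}}{\mu\sqrt\varepsilon}\right)
$$

iterations. Heterogeneity appears only inside a logarithm, and the transient time is $\widetilde O(N\Gamma\kappa)$.

**Table 1.** Transient times with Top-$k$ messages. Logarithms and fixed problem constants are omitted. The first three rows are taken from [1, Table 1]. Choco-SGD assumes bounded gradients, and SC means strongly convex.

| Method | Nonconvex | PŁ or SC |
|---|---|---|
| Choco-SGD [5] | $N^3(d/k)^4/\Delta^8$ | SC: $N(d/k)^2/\Delta^4$ |
| MoTEF [6] | $N^3(d/k)^4/\Delta^{10}$ | PŁ: $N(d/k)^2/\Delta^5$ |
| CED-EF [1] | $N^3(d/k)^4/\Delta^4$ | PŁ: $N(d/k)^2/\Delta^2$ |
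| **GrD-EF** | $N^3(1+s/k)^4/\Delta^4$ | PŁ: $N(1+s/k)^2/\Delta^2$; SC: $N(1+s/k)/\Delta$ |

### 3.5 Lower bound

**Theorem 4 (Arbitrary protocols).** Fix a graph with $N\ge2$ agents and maximum degree $\Lambda$. Consider any randomized protocol that runs for $T$ iterations and sends a $B$-bit string in each direction on each link per iteration. Agents may know their own losses completely and may share randomness.

Let $L,R>0$, $s\ge1$ and $d\ge\max\{2\Lambda BT,\lceil s\rceil\}$. There are convex $L$-smooth quadratics of effective dimension at most $s$, with $\zeta=0$ and a minimizer at distance $R$ from $x^0$, for which the agents' outputs $\hat x_i$ satisfy

$$
\frac1N\sum_i\mathbb Ef(\hat x_i)-f^\star\ge\frac{LR^2}{240}\min\Big\{1,\frac{s}{\Lambda BT}\Big\},
$$

$$
\frac1N\sum_i\mathbb E\|\nabla f(\hat x_i)\|^2\ge\frac{LF}{60}\min\Big\{1,\frac{s}{\Lambda BT}\Big\}.
$$

**Corollary 1 (Optimal number of bits).** Consider convex problems with $\sigma=\zeta=0$ and effective dimension at most $s$. Let $\varepsilon<LR^2/240$ and $d\ge sLR^2/\varepsilon$. Every protocol that guarantees average error $\varepsilon$ has

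$$
BT\ge\frac{sLR^2}{240\Lambda\varepsilon}.
$$

GrD-EF with any $k\le s$ and rounded message values guarantees this error with

$$
BT=O\Big(\frac{\Gamma sLR^2}{\varepsilon}\log(dNT)\Big).
$$

On bounded-degree expanders, the two bounds differ by $O(\log^2N\,\log(dNT))$.

**Remark 3 (Scope).** We prove optimality only in the setting of Corollary 1. In the nonconvex case, a gap remains between Remark 2 and the lower bound of order $sLF/\varepsilon$. We have not optimized the dependence on $N$ and $\Delta$, which multi-round gossip improves in the uncompressed case [24]. Unlike [1], we assume that each $f_i$ is bounded below, and each agent stores one model per neighbor.

## 4 Examples

**Linear models.** Let $f_i(x)=\mathbb E\,\ell(\langle a,x\rangle)$ with $|\ell''|\le1$, where $\ell$ may be nonconvex and may depend on a label. Take $A=\mathbb E\,aa^\top$, so that $v^\top Av\le\mathbb E\|a\|_1^2\,\|v\|_\infty^2$. Suppose the features are binary, include an intercept, and have at most $m$ nonzero entries per sample. Then $L=\max_i\|A\|\ge1$ and $s\le m^2$. This holds for any number of features, even if every agent sees all of them.

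**Decaying curvature.** Suppose $A=L\,\mathrm{diag}(j^{-\gamma})$ after an unknown permutation of the coordinates. Then $s=O(\log d)$ for $\gamma=1$, and $s$ is bounded independently of $d$ for each $\gamma>1$.

**Random selection.** For $f(x)=\frac L2(x_1-R)^2$ we have $s=1$. A worker that keeps $k$ random entries misses the first coordinate throughout the first $\lfloor d/(2k)\rfloor$ iterations with probability at least $1/2$. The greedy selection is therefore essential to our bounds for EF-SGD.

## Appendix A. Convergence analysis preliminaries

### A.1 Proof of Proposition 1

(a) Let $H=\nabla^2f_i(x)$ and $\|v\|_A^2=v^\top Av$. Polarization and $-A\preceq H\preceq A$ give $|u^\top Hv|\le\frac12(\|u\|_A^2+\|v\|_A^2)$. Rescaling $u$ and $v$ gives $|u^\top Hv|\le\|u\|_A\|v\|_A$.

Every entry of $v-\mathrm{Top}_k(v)$ has magnitude at most $\|v\|_\circ/\sqrt k$. Hence

$$
\|v\|_A\le\|\mathrm{Top}_k(v)\|_A+\|v-\mathrm{Top}_k(v)\|_A\le\sqrt L\,(1+\sqrt{s/k})\|v\|_\circ .
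$$

Also $\|v\|_A\le\sqrt L\|v\|\le\sqrt{Ld/k}\,\|v\|_\circ$. Thus $|u^\top Hv|\le L\nu(u)\nu(v)$ for the stated $\kappa$. Integrate along the segment from $x$ to $x+v$. Maximizing over $\|u\|\le1$ and over $\|u\|_\circ\le1$ gives (2).

(b) The Euclidean case is the variational characterization of $\Delta$. For a general norm we use Bourgain's theorem [19]: every $N$-point metric space embeds in Euclidean space with distortion $O(\log N)$. So there are Euclidean vectors $u_i$ with

$$
\|v_i-v_j\|_\circ\le\|u_i-u_j\|\le C\log N\,\|v_i-v_j\|_\circ .
$$

By convexity and the Euclidean case,

$$
\frac1N\sum_i\|v_i-\bar v\|_\circ^2\le\frac1{N^2}\sum_{i,j}\|u_i-u_j\|^2
=\frac2N\sum_i\|u_i-\bar u\|^2\le\frac{1}{\Delta N}\sum_{i,j}w_{ij}\|u_i-u_j\|^2 .
$$

The upper distortion bound now gives (3). ∎

### A.2 GrD-EF in compact form

Bold letters denote stacked vectors. For each of the three norms, we normalize as in $\|\mathbf v\|_\circ^2=\frac1N\sum_i\|v_i\|_\circ^2$, and we set $\langle\mathbf u,\mathbf v\rangle=\frac1N\sum_i\langle u_i,v_i\rangle$. We write $v_i^\perp=v_i-\bar v$. By convexity, $\|\mathbf v^\perp\|_*\le2\|\mathbf v\|_*$.

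The stack of local gradients is $\nabla\mathbf f(\mathbf x)$. The stack at a common point $z$ is $\nabla\mathbf f(z)$. Define

$$
\mathbf z^t=\mathbf x^t+\mathbf e^t,\qquad
\boldsymbol\xi^t=\mathbf g^t-\nabla\mathbf f(\mathbf x^t),\qquad
\mathbf u^t=\alpha\nabla\mathbf f(\mathbf x^t)+\mathbf y^t .
$$

Since $J$ is odd and $W$ is symmetric, $\bar r^t=\bar y^t=0$. Therefore

$$
\mathbf z^{t+1}=\mathbf z^t-\mathbf u^t-\rho\mathbf r^t-\alpha\boldsymbol\xi^t,\qquad
\bar z^{t+1}=\bar z^t-\alpha\bar g^t. \tag{4}
$$

The second identity also holds for EF-SGD. We track

$$
\phi_t=\mathbb Ef(\bar z^t)-f^\star,\qquad
G_t=\mathbb E\|\nabla f(\bar z^t)\|^2,\qquad
X_t=\frac1N\sum_i\mathbb E\|x_i^t-\bar z^t\|_\circ^2 .
$$

These quantities are finite by induction, using (1), (2) and Assumption 3.

By (2), each $f_i$ is $\kappa L$-smooth with respect to $\|\cdot\|_\circ$:

$$
f_i(x+v)\le f_i(x)+\langle\nabla f_i(x),v\rangle+\tfrac{\kappa L}{2}\|v\|_\circ^2. \tag{5}
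$$

Minimizing the right side over $v$ gives

$$
\|\nabla f_i(x)\|_*^2\le2\kappa L\,(f_i(x)-\inf f_i). \tag{6}
$$

Both inequalities also hold for $f$. Together with (2) and Young's inequality, they give

$$
\mathcal R_t\le2\phi_t+\kappa LX_t,\qquad
\mathcal G_T\le\frac2T\sum_{t<T}(G_t+\kappa L^2X_t). \tag{7}
$$

## Appendix B. Intermediate lemmas

**Lemma 1 (Centroid descent).** If $\alpha L\le1/4$, then

$$
\phi_{t+1}\le\phi_t-\frac\alpha2G_t+\frac\alpha2\kappa L^2X_t+\frac{\alpha^2L\sigma^2}{2N}. \tag{8}
$$

In the setting of Theorem 3, $R_t=\mathbb E\|\bar z^t-x^\star\|^2$ satisfies

$$
R_{t+1}\le R_t-\alpha\phi_t+\frac32\alpha\kappa LX_t+\frac{\alpha^2\sigma^2}{N}. \tag{9}
$$

*Proof.* Let $h=\frac1N\sum_i\nabla f_i(x_i^t)$. By (2), $\mathbb E\|h-\nabla f(\bar z^t)\|^2\le\kappa L^2X_t$. Euclidean smoothness and (4) give

$$
\phi_{t+1}\le\phi_t-\alpha\mathbb E\langle\nabla f(\bar z^t),h\rangle+\tfrac{\alpha^2L}2\big(\mathbb E\|h\|^2+\sigma^2/N\big).
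$$

The identity $2\langle a,h\rangle=\|a\|^2+\|h\|^2-\|a-h\|^2$ yields (8).

For (9), convexity and (5) at $x_i^t$ give

$$
\langle\nabla f_i(x_i^t),\bar z^t-x^\star\rangle\ge f_i(\bar z^t)-f_i(x^\star)-\tfrac{\kappa L}2\|x_i^t-\bar z^t\|_\circ^2 .
$$

Moreover, $\mathbb E\|h\|^2\le4L\phi_t+2\kappa L^2X_t$. Expand $\|\bar z^t-x^\star-\alpha\bar g^t\|^2$ and substitute these two bounds. ∎

The next lemma is the main step. Its energy is Euclidean, while its dissipation is measured in $\|\cdot\|_\circ$. The two norms are never converted into each other at the cost of $\delta$. Put

$$
V_t=\mathbb E\big[\|\mathbf e^t\|^2+\|\mathbf e^t\|_\circ^2+\|\mathbf z^{t\perp}\|^2\big],\qquad
S_t=\mathbb E\big[\|\mathbf e^t\|_\circ^2+\|\mathbf z^{t\perp}\|_\circ^2\big],\qquad
U_t=\mathbb E\|\mathbf u^t\|_*^2 .
$$

For EF-SGD, omit the terms containing $\mathbf z^{t\perp}$.

**Lemma 2 (Error-feedback and consensus bound).** We have $V_0=0$, $X_t\le2S_t$, and

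$$
V_{t+1}\le V_t-\frac{S_t}{256\Gamma}+264\Gamma U_t+2\alpha^2\sigma^2. \tag{10}
$$

*Proof.* The identity $x_i^t-\bar z^t=z_i^{t\perp}-e_i^t$ gives $X_t\le2S_t$. Now condition on the past and drop the index $t$. Write

$$
a=\|\mathbf e\|_\circ,\qquad b=\|\mathbf z^\perp\|_\circ,\qquad
\mathbf v=\mathbf u+\rho\mathbf r,\qquad
D^2=\frac1{2N}\sum_{i,j}w_{ij}\|x_i-x_j\|_\circ^2 .
$$

Symmetrizing the sum in $\mathbf r$ gives $\langle\mathbf x,\mathbf r\rangle=D^2$. Jensen's inequality gives $\|\mathbf r\|_*^2\le2D^2$. Hence

$$
\|\mathbf v\|_*^2\le2\|\mathbf u\|_*^2+4\rho^2D^2. \tag{11}
$$

*Residual.* Since $\mathbf p=\mathbf e-\mathbf v-\alpha\boldsymbol\xi$, inequality (1) gives

$$
\begin{aligned}
\mathbb E\big[\|\mathbf e^+\|^2+\|\mathbf e^+\|_\circ^2\big]
&\le\|\mathbf e\|^2+2a\|\mathbf v\|_*+\|\mathbf v\|_*^2+\alpha^2\sigma^2\\
&\le(\|\mathbf e\|^2+a^2)-\tfrac12a^2+3\|\mathbf v\|_*^2+\alpha^2\sigma^2 .
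\end{aligned} \tag{12}
$$

For EF-SGD we have $\mathbf v=\mathbf u$ and $x-\bar z=-\bar e$, so (12) already proves the lemma with $\Gamma=1$.

*Disagreement.* Because $\bar r=0$,

$$
\langle\mathbf z^\perp,\mathbf r\rangle=D^2+\langle\mathbf e,\mathbf r\rangle\ge D^2-\sqrt2\,aD\ge\tfrac12D^2-a^2 .
$$

The map $\mathbf z\mapsto\mathbf z^\perp$ is an orthogonal projection, so (4) yields

$$
\mathbb E\|\mathbf z^{+\perp}\|^2\le\|\mathbf z^\perp\|^2-\rho D^2+2\rho a^2+2b\|\mathbf u\|_*+\|\mathbf v\|_*^2+\alpha^2\sigma^2. \tag{13}
$$

*Combination.* Add (12) and (13), and use (11) with $\rho=1/32$. The expected increase of the energy is at most

$$
-\tfrac7{16}a^2-\tfrac1{64}D^2+8\|\mathbf u\|_*^2+2b\|\mathbf u\|_*+2\alpha^2\sigma^2 .
$$

Applying (3) to $\mathbf z=\mathbf x+\mathbf e$ gives $b^2\le\Gamma(2D^2+4a^2)$. Equivalently,

$$
\frac{D^2}{64}\ge\frac{b^2}{128\Gamma}-\frac{a^2}{32}.
$$

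Finally, $2b\|\mathbf u\|_*\le b^2/(256\Gamma)+256\Gamma\|\mathbf u\|_*^2$. Substituting these two bounds and taking expectations proves (10). ∎

**Lemma 3 (Without dual correction).** Let $\theta=0$ and $\alpha\Gamma\kappa L\le10^{-3}$. There is an absolute constant $C_1$ such that

$$
\sum_{t<T}X_t\le C_1\alpha^2\Big[\Gamma^2\kappa L\sum_{t<T}(\phi_t+\zeta)+\Gamma\sigma^2T\Big]. \tag{14}
$$

*Proof.* Here $\mathbf y^t=0$, so (2) and (6) give

$$
U_t\le2\alpha^2\kappa^2L^2X_t+4\alpha^2\kappa L(\phi_t+\zeta). \tag{15}
$$

In (10), use $S_t\ge X_t/2$ and $528\Gamma\alpha^2\kappa^2L^2\le1/(1024\Gamma)$. This gives

$$
\frac{X_t}{1024\Gamma}\le V_t-V_{t+1}+1056\Gamma\alpha^2\kappa L(\phi_t+\zeta)+2\alpha^2\sigma^2 .
$$

Sum over $t$, using $V_0=0$ and $V_T\ge0$. ∎

**Lemma 4 (With dual correction).** Let $\theta=\theta_0$. Let $\mathbf h^t$ be an adapted square-integrable sequence with $\bar h^t=0$. Set $\boldsymbol\psi^t=\nabla\mathbf f(\mathbf x^t)-\mathbf h^t$ and

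$$
Q_t=\mathbb E\|\boldsymbol\psi^t\|_*^2+\theta^{-2}\,\mathbb E\|\mathbf h^{t+1}-\mathbf h^t\|_*^2 .
$$

There are numbers $\mathcal W_t\ge0$ with $\mathcal W_0\lesssim\Gamma^2\alpha^2\|\mathbf h^0\|_*^2/\delta$ and

$$
\mathcal W_{t+1}\le\Big(1-\frac\theta2\Big)\mathcal W_t-\frac{X_t}{2048\Gamma}+26400\,\Gamma\alpha^2Q_t+3\alpha^2\sigma^2. \tag{16}
$$

*Proof.* Define $\mathbf n^0=0$, $\mathbf n^{t+1}=(1-\theta)\mathbf n^t-\theta\alpha\boldsymbol\xi^{t\perp}$, and

$$
\mathbf m^t=\mathbf y^t+\alpha\mathbf h^t+\theta\mathbf z^{t\perp}-\mathbf n^t .
$$

The terms in $\mathbf r^t$ cancel between the dual update and (4). This leaves

$$
\mathbf m^{t+1}=(1-\theta)\mathbf m^t+\theta\Big[\theta\mathbf z^{t\perp}-\alpha\boldsymbol\psi^{t\perp}+\frac\alpha\theta(\mathbf h^{t+1}-\mathbf h^t)\Big].
$$

By the definitions, we also have $\mathbf u^t=\alpha\boldsymbol\psi^t+\mathbf m^t+\mathbf n^t-\theta\mathbf z^{t\perp}$.

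The noise terms are martingale differences, so $\mathbb E\|\mathbf n^t\|^2\le\theta\alpha^2\sigma^2$. Comparing norms gives

$$
\mathbb E\|\mathbf n^t\|_*^2\le\frac{10^{-4}\alpha^2\sigma^2}{\Gamma},\qquad
\|\theta\mathbf z^{t\perp}\|_*\le\frac{10^{-4}}{\Gamma}\|\mathbf z^{t\perp}\|_\circ .
$$

Put $M_t=\mathbb E\|\mathbf m^t\|_*^2$ and $P_t=10^{-8}S_t/\Gamma^2+\alpha^2Q_t$. Convexity of $\|\cdot\|_*^2$ yields

$$
M_{t+1}\le(1-\theta)M_t+12\theta P_t,\qquad
U_t\le4\big(M_t+P_t+10^{-4}\alpha^2\sigma^2/\Gamma\big).
$$

Let $\mathcal W_t=V_t+2112\Gamma M_t/\theta$. The bound on $\mathcal W_0$ follows from $\mathbf m^0=\alpha\mathbf h^0$. By (10) and $26400\cdot10^{-8}<1/512$,

$$
\mathcal W_{t+1}\le\mathcal W_t-\frac{S_t}{512\Gamma}-1056\Gamma M_t+26400\,\Gamma\alpha^2Q_t+3\alpha^2\sigma^2 .
$$

Since $V_t\le2S_t/\delta$, one half of $S_t/(512\Gamma)$ is at least $\theta V_t/2$. The other half is at least $X_t/(2048\Gamma)$. Finally, $1056\Gamma M_t=\frac\theta2(\mathcal W_t-V_t)$. This proves (16). ∎

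## Appendix C. Nonconvex and PŁ proofs

### C.1 Proof of Theorem 1(a)

For a small absolute constant $c$, choose

$$
\alpha=c\min\left\{\frac1{\Gamma\kappa L},\ \Big(\frac{NF}{L\sigma^2T}\Big)^{1/2},\ \Big(\frac{F}{\Gamma\kappa L^2(\sigma^2+\Gamma\kappa LF)T}\Big)^{1/3}\right\}.
$$

A zero denominator removes the corresponding entry. Let $M=\max_{t\le T}(\phi_t+\zeta)$. By (14),

$$
\alpha\kappa L^2\sum_{t<T}X_t\le C_1\alpha^3T\,\Gamma\kappa L^2(\Gamma\kappa LM+\sigma^2). \tag{17}
$$

For our $\alpha$, the right side is at most $M+F$, and $\alpha^2L\sigma^2T/N\le F$. Summing (8) up to any $\tau\le T$ gives

$$
\phi_\tau+\zeta+\frac\alpha2\sum_{t<\tau}G_t\le2F+\frac M2 .
$$

Maximizing over $\tau$ shows that $M\le4F$. Hence $\alpha\sum_{t<T}G_t\le8F$ and $\alpha\kappa L^2\sum_{t<T}X_t\le5F$. By (7), $\mathcal G_T\le26F/(\alpha T)$, which is the claimed bound. ∎

### C.2 Proof of Theorem 1(b)

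Let $\beta=\alpha L\chi\le c$. Apply Lemma 4 with $\mathbf h^t=\nabla\mathbf f(\bar z^t)^\perp$. By (2), (4) and (6),

$$
\|\mathbf h^0\|_*^2\le8\kappa LF,\qquad
\mathbb E\|\boldsymbol\psi^t\|_*^2\le2\kappa^2L^2X_t+2G_t/\delta,
$$

$$
\mathbb E\|\mathbf h^{t+1}-\mathbf h^t\|_*^2\le4\kappa L^2\alpha^2\big(2G_t+2\kappa L^2X_t+\sigma^2/N\big).
$$

Put $Y=\kappa L^2\sum_{t<T}X_t$ and $G=\sum_{t<T}G_t$. Sum (16) and multiply by $\Gamma\kappa L^2$. Using $\Gamma^2\alpha^2\kappa L^2=\beta^2\delta$ and $\kappa\delta\le1$, we obtain

$$
Y\lesssim\beta^2\Gamma\kappa LF+(\beta^2+\beta^4)(Y+G)+\frac{\beta^4\sigma^2T}{N}+\alpha^2\Gamma\kappa L^2\sigma^2T .
$$

Summing (8) gives $G\le2F/\alpha+Y+\alpha L\sigma^2T/N$. For small $c$, we can absorb the term containing $Y+G$. Also $\Gamma\kappa L\le\chi L\le1/\alpha$. Thus (7) yields

$$
\mathcal G_T\lesssim\frac F{\alpha T}+\frac{\alpha L\sigma^2}{N}+\alpha^2\Gamma\kappa L^2\sigma^2+\frac{(\alpha L\chi)^4\sigma^2}{N}.
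$$

Apply Lemma 5 of Appendix F with $\bar\alpha=c/(L\chi)$. ∎

### C.3 Proof of Theorem 2

The condition on $T$ ensures that $\alpha\Gamma\kappa L\le10^{-3}$ and $C_1\alpha^3T\Gamma^2\kappa^2L^3\le1$. Insert $G_t\ge2\mu\phi_t$ into (8) and iterate. For $\tau\le T$,

$$
\phi_\tau\le(1-\alpha\mu)^\tau\phi_0+\frac\alpha2\kappa L^2\sum_{t<T}X_t+\frac{\alpha L\sigma^2}{2\mu N}. \tag{18}
$$

Define $M$ as in C.1, and set

$$
E=\frac{\alpha L\sigma^2}{\mu N}+\alpha^3T\,\Gamma\kappa L^2(\sigma^2+\Gamma\kappa LF).
$$

Inequalities (17) and (18) give $M\le F+M/2+O(E)$, so $M\lesssim F+E$. Substituting this back into (17) gives $\alpha\kappa L^2\sum_{t<T}X_t\lesssim E$.

For $\tau\ge T/2$, we have $(1-\alpha\mu)^\tau\phi_0\le F/T^2\lesssim E$. Hence $\phi_\tau\lesssim E$. Since $\alpha LT\ge1$, we also have $\frac{\kappa L}{T}\sum_{t<T}X_t\lesssim E$. The theorem follows from (7) and the value of $\alpha$. ∎

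## Appendix D. Convex proof

### D.1 Proof of Theorem 3(a)

Let $\alpha\le c/(\Gamma\kappa L)$. Summing (9) and using (14) give

$$
\sum_{t<T}\phi_t\le\frac{R^2}\alpha+\frac32\kappa L\sum_{t<T}X_t+\frac{\alpha\sigma^2T}N,
$$

$$
\kappa L\sum_{t<T}X_t\le C_1c^2\sum_{t<T}\phi_t+C_1\alpha^2\Gamma\kappa L(\sigma^2+\Gamma\kappa L\zeta)T .
$$

For small $c$, it follows that

$$
\frac1T\sum_{t<T}(\phi_t+\kappa LX_t)\lesssim\frac{R^2}{\alpha T}+\frac{\alpha\sigma^2}N+\alpha^2\Gamma\kappa L(\sigma^2+\Gamma\kappa L\zeta). \tag{19}
$$

Now use (7) and Lemma 5. ∎

### D.2 Proof of Theorem 3(b)

Strong convexity and (2) give $\mu\|v\|^2\le\kappa L\|v\|_\circ^2$ for all $v$. Hence $\mu\le\delta\kappa L$, and so $\alpha\mu/4\le\theta/2$ for small $c$.

Apply Lemma 4 with $\mathbf h^t=\nabla\mathbf f(x^\star)$. The convex function $f_i-\langle\nabla f_i(x^\star),\cdot\rangle$ is minimized at $x^\star$. Applying (6) to it and averaging over $i$, we get

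$$
\mathbb E\|\nabla\mathbf f(\bar z^t)-\nabla\mathbf f(x^\star)\|_*^2\le2\kappa L\phi_t .
$$

Therefore $Q_t\le2\kappa^2L^2X_t+4\kappa L\phi_t$.

Set $H_t=R_t+4096\,\alpha\Gamma\kappa L\,\mathcal W_t$ and combine (9) with (16). The negative $X_t$ term in (16) contributes $-2\alpha\kappa LX_t$. For small $c$, the $Q_t$ term contributes at most $\frac\alpha4(\phi_t+\kappa LX_t)$. Since $\phi_t\ge\mu R_t/2$,

$$
H_{t+1}\le\Big(1-\frac{\alpha\mu}4\Big)H_t-\frac\alpha4(\phi_t+\kappa LX_t)+\frac{\alpha^2\sigma^2}N+C\alpha^3\Gamma\kappa L\sigma^2 .
$$

By (6), $\|\mathbf h^0\|_*^2\le2\kappa L\zeta$. Together with $1/\delta\le\kappa L/\mu$, this gives $H_0\lesssim R^2+\zeta/\mu$.

Multiply the recursion by $(1-\alpha\mu/4)^{-(t+1)}$ and sum over $t<T$. The terms in $H_t$ telescope, and the weights sum to at least $e^{\alpha\mu T/4}$. Inequality (7) completes the proof. ∎

## Appendix E. Lower bound proof

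### E.1 Proof of Theorem 4

Take $x^0=0$, $m=\max\{2\Lambda BT,\lceil s\rceil\}$ and $\lambda=sL/m\le L$. Draw the first $m$ entries of $x^\star$ independently and uniformly from $\{\pm R/\sqrt m\}$, and set the others to zero.

Give the loss $\frac\lambda2\sum_{j\le m}(x_j-x_j^\star)^2$ to a fixed set of $\lceil N/2\rceil$ agents. Give the zero loss to the remaining agents, of which there are at least $N/3$. The effective dimension is at most $s$, and $\zeta=0$. Moreover,

$$
f(x)=\frac{\lambda'}2\sum_{j\le m}(x_j-x_j^\star)^2,\qquad \lambda'\ge\frac\lambda2,\qquad F=\frac{\lambda'R^2}2 .
$$

The output of an agent with zero loss depends only on the protocol's randomness and on at most $m/2$ received bits. Since the entries of $x^\star$ are independent,

$$
\sum_{j\le m}I(x_j^\star;\hat x_i)\le I(x^\star;\hat x_i)\le m/2 .
$$

Let $\pi$ be the average over $j\le m$ of the probability that $\hat x_{ij}$ has the wrong sign, counting zero as positive. Fano's inequality and concavity show that the binary entropy of $\pi$ is at least $1/2$. Hence $\pi\ge1/10$.

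Each wrong sign contributes at least $R^2/m$ to the squared error. Averaging over all agents gives

$$
\frac1N\sum_i\mathbb E\sum_{j\le m}(\hat x_{ij}-x_j^\star)^2\ge\frac{R^2}{30}.
$$

Fix a value of $x^\star$ for which this inequality holds. The average function error is then at least $\lambda R^2/120$, and the average squared gradient norm is at least $\lambda F/30$. Finally, $\lambda\ge\frac L2\min\{1,s/(\Lambda BT)\}$. ∎

### E.2 Proof of Corollary 1

If $BT<sLR^2/(240\Lambda\varepsilon)$, the dimension condition of Theorem 4 holds, and that theorem gives an error larger than $\varepsilon$. This proves the lower bound.

For the upper bound, take $\theta=0$ and $\alpha=c/(\Gamma\kappa L)$. Round each transmitted value toward zero to a multiple of $\eta=R/\sqrt{kT}$. The residual then satisfies

$$
\|e\|_\circ\le\|p\|_\circ,\qquad \|e\|^2\le\|p\|^2-\|p\|_\circ^2+k\eta^2 .
$$

So (1) and (10) hold with an extra term $R^2/T$ on the right, while (4) is unchanged. The right side of (14) increases by $O(\Gamma R^2)$. The argument leading to (19) still gives

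$$
\sum_{t<T}(\phi_t+\kappa LX_t)\lesssim\Gamma\kappa LR^2 .
$$

For $k\le s$ we have $\kappa\le4s/k$. By (7) and convexity, the agents' time-averaged iterates have average error at most $\varepsilon$ for $T=O(\Gamma sLR^2/(k\varepsilon))$.

It remains to bound the transmitted values. By (15), $\sum_{t<T}U_t\lesssim R^2/\Gamma$. Hence (10) gives $V_t\lesssim R^2$ for all $t\le T$. Also $\|\mathbf r^t\|_*^2\le4X_t\le8V_t$. The run is deterministic, so $\|\mathbf p^t\|\lesssim R$ and therefore $\|p_i^t\|\lesssim\sqrt NR$.

Each transmitted value is thus $\eta$ times an integer of magnitude $O(\sqrt{NkT})$. Including the indices, $B=O(k\log(dNT))$ bits suffice. ∎

## Appendix F. Stepsize selection

The following balancing step is standard; see, for example, [1, 4].

**Lemma 5.** Let $A,\bar\alpha,p_j>0$ and $b_j\ge0$ for $j=1,\dots,n$. Let $\alpha$ be the minimum of $\bar\alpha$ and the numbers $(A/(b_jT))^{1/(p_j+1)}$ with $b_j>0$. Then

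$$
\frac A{\alpha T}+\sum_jb_j\alpha^{p_j}\le\frac A{\bar\alpha T}+2\sum_jb_j^{1/(p_j+1)}\Big(\frac AT\Big)^{p_j/(p_j+1)} .
$$

*Proof.* Bound $1/\alpha$ by the sum of the reciprocals of the candidates. In the term $b_j\alpha^{p_j}$, bound $\alpha$ by the $j$th candidate. ∎
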